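\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\lev}{lev}

\begin{document}
\title{A converse to the Moore--Myhill theorem on every state set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We prove that Myhill's half of the Garden-of-Eden theorem fails on
  every non-amenable group, for every state set with at least two
  elements. Earlier counterexamples needed a state set depending on
  the group. More generally, over a non-amenable group every full
  shift maps pre-injectively into a proper subshift of the shift on
  two symbols.

  Either half of the theorem, restricted to any one such state set,
  therefore characterizes amenability.
\end{abstract}
\maketitle

\section{Introduction}
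\begin{defn}
  Let $G$ be a group and let $A,Q$ be finite sets. A \emph{cellular
  automaton} on $G$ from $A$ to $Q$ is a rule $\theta:A^S\to Q$, with
  $S\subseteq G$ finite. Its \emph{evolution} is the map
  $\Theta:A^G\to Q^G$ given by
  \[\Theta(\phi)(g)=\theta(s\mapsto\phi(gs)).\]
  When $A=Q$, we call $Q$ the \emph{state set}.
\end{defn}

Elements of $A^G$ and $Q^G$ are \emph{configurations}. The automaton
has \emph{Gardens of Eden} (GOE) if some pattern on a finite subset of
$G$ occurs in no $\Theta(\phi)$; by compactness, this means that
$\Theta$ is not surjective. It has \emph{Mutually Erasable Patterns}
(MEP) if two distinct configurations that agree outside a finite set
have the same image. Otherwise $\Theta$ is called
\emph{pre-injective}.

For $G=\mathbb Z^n$ and $A=Q$, Moore~\cite{moore} showed that MEP
imply GOE, and Myhill~\cite{myhill} that GOE imply MEP.
Ceccherini-Silberstein, Mach\`\i\ and Scarabotti~\cite{cms} extended
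both implications to amenable groups. Bartholdi then proved that every
non-amenable group carries a counterexample to Moore's
implication~\cite{bartholdi:moore}, and one to
Myhill's~\cite{bartholdi:myhill}.

In both of Bartholdi's constructions the state set grows with the size
of an expanding subset of $G$. They give no information on a
prescribed state set, such as $\{0,1\}$; see~\cite[\S4]{alcala} for a
problem in which this matters. Dong and Dong~\cite[Theorem~4.1]{dong},
adapting a construction of Salo, recently showed that on a
non-amenable group there are surjective automata from $\{0,1\}$ to any
finite set. Their automata have MEP, and this settles Moore's
implication for all state sets. For Myhill's implication, as far as we
know, not even a bound on the state set independent of $G$ was
available. We remove all conditions on the state set:

\begin{thm}\label{thm:main}
  Let $G$ be a group and let $Q$ be any finite set with $\#Q\ge2$.
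  The following are equivalent:
  \begin{enumerate}
  \item $G$ is amenable;
  \item every automaton on $G$ with state set $Q$ that has MEP has GOE;
  \item every automaton on $G$ with state set $Q$ that has GOE has MEP.
  \end{enumerate}
\end{thm}

The new implication is $(3)\Rightarrow(1)$. It follows from a stronger
statement, in which the input alphabet is arbitrarily large and the
output alphabet is as small as possible:

\begin{thm}\label{thm:compress}
  Let $G$ be a non-amenable group and let $A$ be a finite set with
  $\#A\ge2$. There is a cellular automaton on $G$ from $A$ to
  $\{0,1\}$ that has GOE and no MEP.
\end{thm}

The two implications call for different methods. To prove
surjectivity, one is free to choose the input, and can write a
paradoxical decomposition of $G$ into it. Pre-injectivity must hold
for all inputs, including periodic ones.

\section{Proof of Theorem~\ref{thm:main}}
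If $S$ lies in a subgroup $G_0$, the evolution acts separately on each
left coset of $G_0$. So the rule has GOE, or MEP, on $G$ exactly when
it does on $G_0$. A group is amenable if and only if its finitely
generated subgroups are, so in both theorems we may assume that $G$ is
finitely generated.

That (1) implies (2) and (3) is the theorem of~\cite{cms}. For
$(3)\Rightarrow(1)$, apply Theorem~\ref{thm:compress} with $A=Q$ and
regard $\{0,1\}$ as a subset of $Q$. For completeness we prove
$(2)\Rightarrow(1)$; the construction is essentially that
of~\cite{dong}.

Let $G$ be non-amenable. By F\o lner's criterion there is a finite
$S_0\subset G$ with $\#(FS_0)\ge2\#F$ for all finite $F$. As $G$ is
not abelian, there is $u\in G$ with $u^2\ne1$. As $G$ is infinite, for
each $n$ there is a set $P=\{1,u,p_1,\dots,p_n\}$ of $n+2$ elements
that contains both $z$ and $zu$ only for $z=1$. Put
\[P'=P\cup Pu,\qquad r=\lceil2\log_2(2n+4)\rceil,\qquad
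  K=S_0^rP'P'^{-1}.\]
Since $\#K$ is bounded by a polynomial in $n$, we may fix $n$ and an
injection $K\times Q\to\{0,1\}^n$. The \emph{block} $(h,q)$ is the
pattern on $P$ that equals $1$ at $1$ and $u$, and spells the image of
$(h,q)$ on $p_1,\dots,p_n$. Order $K\times Q$. Set $\Theta(\phi)(g)=q$
for the first $(h,q)$ whose block occurs in $\phi$ at $gh$, and
$\Theta(\phi)(g)=0$ if there is none.

\subsection{$\Theta$ is surjective}
Let $Z\subset G$ be maximal such that the sets $zP'$, $z\in Z$, are
disjoint. Then $G=ZP'P'^{-1}$, so every finite $F\subset G$ satisfies
\[\#(Z\cap FK)\ge\#(FS_0^r)/(2n+4)^2\ge\#F.\]
Hall's marriage theorem gives an injection $f:G\to Z$ with
$f(g)\in gK$. Given $\chi\in Q^G$, write the block
$(g^{-1}f(g),\chi(g))$ at $f(g)$ for every $g$, and $0$ elsewhere. The
resulting $\phi$ has $\phi(z)=\phi(zu)=1$ only for $z\in f(G)$. Hence
no other block occurs in it, and $\Theta(\phi)=\chi$.

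\subsection{$\Theta$ is not pre-injective}
Every configuration with at most one non-zero value is sent to the
zero configuration.

\section{Proof of Theorem~\ref{thm:compress}}
Let $S$ now be a finite symmetric generating set of $G$, let $d$ be
the left-invariant word metric, and let $B_r$ be the ball of radius
$r$ about $1$. Put
\[a=\lceil\log_2\#A\rceil,\qquad c=\#B_7+6,\qquad N=\#B_c,\qquad
  k=100aN.\]
Apart from the fact that $G$ is infinite, non-amenability is used only
in the next lemma. Controlling unions of translates by means of an
extremal set is an idea familiar from additive combinatorics;
compare~\cite{petridis}.

\begin{lem}\label{lem:kappa}
  There are $y_1,\dots,y_k\in G$, finite non-empty sets
  $X,K\subset G$, and a function $\kappa$ on finite subsets of $G$, of
  the form $\kappa(E)=\sum_{g\in K}\kappa_g\,\#(E\cap Eg)$ with
  $\kappa_g\in\mathbb R$, such that:
  \begin{enumerate}
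  \item $\kappa(E)$ is at least the number of quadruples $(z,z',i,j)$
    with $z,z'\in E$, $i\ne j$ and $d(zy_i,z'y_j)\le2c$; in particular
    $\kappa\ge0$;
  \item if $E^{(j)}$ is the set of points lying in at least $j$ of the
    finite sets $E_1,\dots,E_p$, then
    $\sum_{j\ge1}\kappa(E^{(j)})\le\sum_i\kappa(E_i)$;
  \item $\kappa(X)\le\#X$.
  \end{enumerate}
\end{lem}
\begin{proof}
  By Kesten's theorem~\cite{kesten}, the average of the right
  translations by elements of $S$ has norm less than $1$ on
  $\ell^2(G)$. Taking a high power, we find $y_1,\dots,y_n\in G$, with
  $n\ge k$ and repetitions allowed, such that the average of the
  corresponding right translations has squared norm at most
  $1/(2k^2\#B_{2c})$. Put
  \[I_{ij}(E)=\sum_{b\in B_{2c}}\#(Ey_ib\cap Ey_j),\qquad
    \alpha=\sup_{E\ne\emptyset}\frac1{\#E}\sum_{i\ne j}I_{ij}(E).\]
  For each $b$, the sum of $\#(Ey_ib\cap Ey_j)$ over all $i,j$ is the
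  inner product of $\sum_i1_{Ey_i}$ with its translate by $b$. Hence
  $\alpha\le n^2/(2k^2)$.

  Choose $X\ne\emptyset$ with
  $\sum_{i\ne j}I_{ij}(X)\ge(\alpha-\frac12)\#X$. Averaging over the
  $k$-element sets of indices and renumbering, we may assume
  \[\sum_{i\ne j;\ i,j\le k}I_{ij}(X)\le\frac{k^2}{n^2}\,\alpha\#X
    \le\frac{\#X}2.\]
  Define
  \[\kappa(E)=\alpha\#E-\sum_{i\ne j;\ \max(i,j)>k}I_{ij}(E).\]
  Then (1) follows from the definition of $\alpha$, and (3) from the
  two inequalities on $X$. For (2), put $\mu=\sum_i1_{E_i}$. We have
  $\sum_j\#E^{(j)}=\sum_i\#E_i$, and for every $g\in G$
  \[\sum_j\#(E^{(j)}\cap E^{(j)}g)=\sum_{z\in G}\min(\mu(z),\mu(zg^{-1}))
    \ge\sum_i\#(E_i\cap E_ig).\qedhere\]
\end{proof}

Here is the plan. We recode a configuration $\phi$ into messages held
by certain points $f$, called markers. A marker writes an
error-correcting encoding of its message near the sets $fXy_i$, and
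everything written at the same point is added modulo $2$. If finitely
many messages change, Lemma~\ref{lem:kappa} shows that some point
receives exactly one changed bit. This last step is the
unique-neighbour argument for expander codes~\cite{sipser-spielman}.

Where $\phi$ is periodic, overlapping markers are forced to behave
identically, and $X$ must be replaced by a suitable subset. Fix $\ell$
such that $B_\ell$ contains $X$, $XK$ and all $Xy_iB_c$. Let $\sim$ be
an equivalence relation on $B_\ell$. A \emph{model} of $\sim$ is a
finite non-empty $C\subset G$ such that
\[Cb=Cb'\text{ if }b\sim b',\qquad
  Cb\cap Cb'=\emptyset\text{ if }b\not\sim b'.\]
By a \emph{class} we mean a class of the restriction of $\sim$ to $X$.
For $j\ge1$, let $X_j$ be the union of the classes with at least $j$
elements, and $\mu_j$ the number of these classes. Thus
$\sum_j\mu_j=\#X$, and $\#(CX_j)=\mu_j\#C$ for a model $C$. Call $j$
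\emph{good} if $\mu_j>0$ and $\kappa(CX_j)\le4\#(CX_j)$.

\begin{lem}\label{lem:model}
  Suppose that $\sim$ has a model. Then $b\sim b'$ is equivalent to
  $bg\sim b'g$ whenever these four elements lie in $B_\ell$. Goodness
  does not depend on the model, and
  $\sum_{j\text{ good}}\mu_j\ge\frac34\#X$.
\end{lem}
\begin{proof}
  The first claim is immediate. For $g\in K$, the number
  $\#(CX_j\cap CX_jg)$ is $\#C$ times the number of pairs $(x,x')$ of
  class representatives in $X_j$ with $x\sim x'g$. So
  $\kappa(CX_j)/\#C$ depends only on $\sim$ and $j$. Finally
  $\sum_{f\in C}1_{fX}=\sum_{x\in X}1_{Cx}$, so the points lying in at
  least $j$ of the sets $fX$, $f\in C$, form $CX_j$. Since $\kappa$ is
  left-invariant, Lemma~\ref{lem:kappa} gives
  $\sum_j\kappa(CX_j)\le\#C\#X$. As $\kappa\ge0$, the $\mu_j$ with $j$
  not good add up to at most $\#X/4$.
\end{proof}

\subsection{The skeleton}
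The \emph{$r$-view} at $g$ of a function $u$ on $G$ is the map
$b\mapsto u(gb)$ on $B_r$. Data attached to the points of $G$ are
\emph{local in $u$} if, for some $r$ independent of $u$, the data at
$g$ are a fixed function of the $r$-view of $u$ at $g$. Subsets of $G$
are identified with their indicator functions, and a point $z$
attached to $g$ is recorded by its \emph{offset} $g^{-1}z$. We fix an
ordering of $G$. Whenever we choose among points near $g$, or list
them, we use the order of their offsets; such choices preserve
locality.

The first tool is a form of Krieger's marker lemma~\cite{krieger}.

\begin{lem}\label{lem:select}
  Fix $w\ge0$ and a finite set of labels. Every labelled subset
  $E\subseteq G$ has a subset $Z$, local in $E$ and its labelling,
  such that each point of $E$ is within distance $w$ of $Z$, and
  points of $Z$ at distance at most $w$ have the same label.
\end{lem}
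\begin{proof}
  Go through the labels in order. For each one, add all points of $E$
  with that label whose distance to the points added for earlier
  labels exceeds $w$.
\end{proof}

\begin{lem}\label{lem:frame}
  For every $m\ge6$ there are an integer $h\ge m$ and a set
  $H\subseteq G$, local in $\phi\in A^G$, with the following
  properties, where $\lev(z)=d(z,H)\in\mathbb N\cup\{\infty\}$ is the
  \emph{level} of $z$.
  \begin{enumerate}
  \item $H$ is a union of balls of radius $1$.
  \item For $j\le m$, every point of $H$ is within distance
    $\#B_{j+1}+1$ of a point of level $j$.
  \item If two configurations agree outside a finite set, have the
    same $H$, and agree at all points of level at most $h$, then they
    are equal.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $\mathcal P$ be the set of configurations with at most
  $\#B_{m+1}$ translates. It is finite, because $G$ is finitely
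  generated. Choose $r'$ such that distinct members of $\mathcal P$
  differ on every ball of radius $r'-1$. Call $z$ \emph{regular} if
  $\phi$ agrees on $zB_{r'}$ with a member of $\mathcal P$, and
  \emph{singular} otherwise.

  There is $r''$ such that, for all $\phi$, all singular $z$ and all
  $n\le\#B_{m+1}$, more than $n$ different $r''$-views of $\phi$ occur
  at points of $zB_n$. Otherwise compactness gives such an $n$, and a
  configuration $\phi$ singular at $1$, with at most $n$ different
  translates $\phi(b\,\cdot)$, $b\in B_n$. In the Schreier graph of
  the orbit of $\phi$, a ball of radius $n$ then has at most $n$
  vertices, so it is the whole orbit. Thus $\phi\in\mathcal P$, a
  contradiction.

  Apply Lemma~\ref{lem:select} with $w=\#B_{m+1}+m+1$ to the singular
  points, labelled by the $(r''+m+1)$-views of $\phi$. Put $H=ZB_1$
  and $h=w+r'+1$. Then (1) holds.

  Let $f\in Z$, $j\le m$ and $n=\#B_{j+1}$. Suppose that all points of
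  $fB_n$ have level at most $j$. Each of them is then $f'b$ with
  $f'\in Z$ and $b\in B_{j+1}$. As $d(f,f')\le w$, it has the same
  $r''$-view as $fb$. This leaves at most $n$ views, a contradiction.
  Since levels of neighbours differ by at most $1$, we obtain (2).

  For (3), let $\Gamma$ be a connected component, in the Cayley graph,
  of the set of points of level greater than $w$. Its points are
  regular for both configurations. Adjacent regular points determine
  the same member of $\mathcal P$, so each configuration agrees on
  $\Gamma B_{r'}$ with a single member of $\mathcal P$. It suffices to
  find $z\in\Gamma$ such that the configurations agree on $zB_{r'}$.
  If $H\ne\emptyset$, take $z\in\Gamma$ of level $w+1$. If
  $H=\emptyset$, then $\Gamma=G$ is infinite and almost any $z$ will
  do.
\end{proof}

The parameter $m$ will be chosen last. Put
\begin{gather*}
  V=\{z:\lev(z)\le h\},\qquad U=\{z:\lev(z)\le h+\ell\},\\
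  \Omega_i=\{z\in U\setminus H:\lev(z)\equiv2i\bmod6\}\qquad(i=1,2,3).
\end{gather*}
Every point of $U$ is within distance $c$ of each $\Omega_i$. Indeed,
from level $6$ or more it suffices to descend at most five levels;
from a lower level, descend to $H$ and use Lemma~\ref{lem:frame}(2).
For $z\in U$, let $\pi(z)$ be a nearest point of $\Omega_3$.

\begin{lem}\label{lem:tiles}
  Let $i\in\{1,2\}$ and $1\le n\le m/6$. There is a partition of $U$,
  local in $H$, into \emph{tiles} $T_v$ indexed by \emph{roots}
  $v\in U$, such that
  \[T_v\subseteq vB_{\rho(n)},\qquad\#(T_v\cap\Omega_i)\ge n,\qquad
    \#T_v\le N\,\#(T_v\cap\Omega_i).\]
  Here $\rho(n)=c+12n+\#B_{6n+1}+1$ does not depend on $m$.
\end{lem}
\begin{proof}
  Give each point of $U\setminus H$ a \emph{parent}, namely a
  neighbour one level lower. The roots are the $6n$-th ancestors of
  the points of $U$ whose level is a positive multiple of $6n$. By
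  Lemma~\ref{lem:frame}(2), every point of $U$ is within $\rho(n)-c$
  of a root. Assign a point of $\Omega_i$ to its first ancestor of
  level divisible by $6n$ if that ancestor is a root, and to a nearest
  root otherwise. Each root receives at least $n$ points, from the
  chain that makes it a root. Put every other point of $U$ in the tile
  of a nearest point of $\Omega_i$.
\end{proof}

Next we write on $\Omega_1$ enough information to rule out all short
periods that $\phi$ does not have. Destroying periods by writing a
graph colouring inside tiles is the method
of~\cite{gao-jackson-seward,seward-tuckerdrob}.

\begin{lem}\label{lem:skeleton}
  Let $W,D\ge0$, and let $m$ be large enough in terms of $W$. There
  are an integer $r_0$ and a function $\psi:G\to\{0,1,2\}$, local in
  $\phi$, equal to $2$ exactly on $H$ and to $0$ outside
  $H\cup\Omega_1$, with the following property. If $z,z'\in U$ are at
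  distance at most $W$ and $\psi$ has the same $r_0$-view at $z$ and
  $z'$, then $\phi$ has the same $D$-view at $z$ and $z'$.
\end{lem}
\begin{proof}
  Choose $n\ge1$ such that $2^p>pN\#B_W$ for all $p\ge n$, let
  $m\ge6n$, and take the tiles of Lemma~\ref{lem:tiles} with $i=1$.
  Label each root by the $(D+\rho(n))$-view of $\phi$ there. A tile
  with $p$ points in $\Omega_1$ is within distance $W$ of fewer than
  $2^p$ tiles. Go through the labels in order. Each tile whose root
  has the current label writes, on its $p$ points of $\Omega_1$, the
  first binary word of length $p$ not written at an earlier step by a
  tile within distance $W$. This defines $\psi$.

  For large $r_0$, the $r_0$-view of $\psi$ at $z$ determines the
  offset of the root of the tile of $z$, and the word of that tile. So
  the tiles of $z$ and $z'$ carry the same word, and their roots have
  the same label. As the offsets agree, so do the $D$-views of $\phi$
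  at $z$ and $z'$.
\end{proof}

We now fix the remaining constants. Choose an integer $\lambda$ with
$2^\lambda\ge16\#B_{2\ell}$, so that also $2^\lambda\ge16N$, and put
\begin{gather*}
  \rho=\rho(6\lambda),\qquad L=3\ell+2\rho,\qquad\sigma=a\#B_L+1,\qquad
  R=4N\sigma,\\
  W=4L+4\ell R,\qquad J=\#B_\ell+\#B_W,\qquad D=2LJ.
\end{gather*}
None of these depends on $m$. Take $m\ge36\lambda$ large enough for
Lemma~\ref{lem:skeleton}, and call the resulting $\psi$ the
\emph{skeleton} of $\phi$. From now on, tiles and roots are those of
Lemma~\ref{lem:tiles} with $i=2$ and $n=6\lambda$.

\subsection{Registers}
We shall need to move information in amounts much smaller than one
bit. For this we borrow the idea of the ``spill-over'' encodings
of~\cite{patrascu,dodis-patrascu-thorup}. A \emph{register} of real
\emph{size} $\beta\ge\lambda$ holds an element of
$\langle\beta\rangle=\{1,\dots,\lfloor2^\beta\rfloor\}$, its
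\emph{content}. Note that
$\log_2\lfloor2^\beta\rfloor\ge\beta-2^{1-\lambda}$. Hence there is an
injection
\begin{equation}\label{eq:register}
  \prod_{p=1}^n\langle\beta_p\rangle\hookrightarrow
  \{0,1\}^\nu\times\prod_{p=1}^n\langle\beta'_p\rangle
  \quad\text{whenever}\quad
  \nu+\sum_p\beta'_p\ge\sum_p\beta_p+n2^{1-\lambda}
\end{equation}
and all sizes are at least $\lambda$. Fix one such injection for each
choice of parameters.

Each root $v$ starts with a register of size $\lambda+a\#(T_v\cap V)$,
whose content encodes the restriction of $\phi$ to $T_v\cap V$. A
\emph{slot} is an element of $\Omega_3\times\{1,\dots,k\}$. Slots are
initially \emph{free}; a slot becomes \emph{occupied} when a bit is
written in it. For $g\in V$, $x\in X$ and $1\le i\le k$, put
\[s(g,x,i)=(\pi(gxy_i),i).\]
The point $\pi(gxy_i)$ lies in $gB_\ell$.

The construction runs in stages $t=1,\dots,J$. Each stage selects some
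points of $V$ as markers, and these shrink registers and occupy slots.
Before stage $t$ the following will hold: the earlier markers, the set
of occupied slots and the register sizes are local in $\psi$; and the
content of the register at $v$ is a function of the $2Lt$-view of
$\phi$ at $v$ and of a view of $\psi$ at $v$ of bounded radius.

At the start of stage $t$ we choose a constant
$r_t>r_{t-1}+L+2\ell R$. The views of $\psi$ at a point, of radii
\[r_t-L,\qquad r_t,\qquad r_t+L,\]
are called its \emph{coarse type}, \emph{type} and \emph{fine type}.
We take $r_t$ so large that the coarse type of a point determines all
data at that point that have been defined so far and are local in
$\psi$. This includes membership in $V$ and the offsets of its image
under $\pi$, of its root and of its tile. We also require $r_t-L$ to
exceed the bounded radius above. By Lemma~\ref{lem:skeleton}, at the
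start of the stage
\begin{equation}\label{eq:equal}
  \parbox{0.8\textwidth}{\emph{roots at distance at most $W$ with the
  same coarse type have registers of the same size and content.}}
\end{equation}
The type of a slot $(z,i)$ is the pair formed by the type of $z$ and
$i$. It determines whether the slot is free at the start of the stage.

\subsection{Markers}
For $f\in V$ and $b,b'\in B_\ell$, write $b\sim_fb'$ if $fb$ and $fb'$
have the same type. This relation depends only on the fine type of
$f$. A \emph{move} leads from $f$ to $fbb'^{-1}$, where $b\sim_fb'$.
Put $r_t^+=r_t+L+2\ell R$, and call $f$ \emph{stable} if $\psi$ has
the same $r_t^+$-view at $fb$ and $fb'$ whenever $b\sim_fb'$.

Apply Lemma~\ref{lem:select}, with distance $W$, to the stable points
of $V$ that are not yet markers, labelled by their fine types. Call
the selected points \emph{seeds}. The \emph{markers of stage $t$} are
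the points reached from a seed by at most $R$ moves. The least number
of moves needed is the \emph{depth} of the marker.

\begin{lem}\label{lem:markers}
  Markers of the same stage at distance at most $2L$ have the same
  fine type. The sets of markers of stages $1,\dots,J$ partition $V$.
\end{lem}
\begin{proof}
  All views in this proof are views of $\psi$. Let $g$ be reached from
  a seed $f$ by $j\le R$ moves. We claim that $g$ and $f$ have the
  same view of radius $r_t^+-2\ell j+\ell$. Suppose this holds for
  some $j<R$. Then ${\sim_g}={\sim_f}$, and for $b\sim_gb'$ the
  stability of $f$ shows that $gb$ and $gb'$ have the same view of
  radius $r_t^+-2\ell j$. So $gbb'^{-1}$ and $g$ have the same view of
  radius $r_t^+-2\ell j-\ell$, and the claim follows by induction.

  In particular $g$ has the fine type of $f$, so it lies in $V$ and is
  not an earlier marker. Markers at distance at most $2L$ come from
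  seeds at distance at most $2L+4\ell R\le W$, which have the same
  fine type.

  Fix $f\in V$. The partition of $fB_\ell$ by $r$-views becomes finer
  as $r$ grows, and the intervals $[r_t,r_t^+]$ are disjoint. So $f$
  is unstable at fewer than $\#B_\ell$ stages. At each stage at which
  $f$ is stable and not yet a marker, a new point of $fB_W$ becomes a
  marker. Hence $f$ is a marker by stage $J$.
\end{proof}

A move between markers of stage $t$ can be reversed, since they have
the same fine type. Call the connected components under these moves
\emph{clusters}. The fine type, and hence $\sim_f$, is constant on a
cluster.

Give each marker of positive depth a predecessor: a marker one move
away whose depth is one less. Each marker that has a proper descendant
of depth $R$ in this forest chooses a successor leading to such a
descendant. Following these choices from the seeds gives disjoint
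paths of $R+1$ markers, which we call \emph{rays}. Every cluster with
a marker of depth $R$ contains a ray.

\begin{lem}\label{lem:cluster}
  A finite cluster $C$ that contains no ray is a model of $\sim_f$,
  for $f\in C$.
\end{lem}
\begin{proof}
  All depths in $C$ are less than $R$, so no move leaves $C$. Thus
  $Cb=Cb'$ if $b\sim_fb'$. If $b\not\sim_fb'$, the points of $Cb$ and
  of $Cb'$ have different types.
\end{proof}

\subsection{Messages}
A marker $f$ of stage $t$ \emph{handles} the roots whose tiles meet
$fB_{2\ell}$. There are at most $\#B_{2\ell}$ of them, and they and
their tiles lie in $fB_L$. Group them by coarse type.
By~\eqref{eq:equal}, the registers in the $p$-th group have a common
size $\beta_p$ and a common content. Unless it is declared idle below,
the marker chooses new sizes $\beta'_p\in[\lambda,\beta_p]$ and
applies~\eqref{eq:register} with
\[\nu=\Bigl\lceil\sum_p(\beta_p-\beta'_p)\Bigr\rceil+1\le\sigma.\]
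It gives the new size and content to every register of the $p$-th
group, and keeps the word in $\{0,1\}^\nu$ as its \emph{message}.

All choices will depend only on the fine type of $f$. By
Lemma~\ref{lem:markers} and~\eqref{eq:equal}, and since $4L\le W$, two
markers of stage $t$ at distance at most $2L$ therefore apply the same
injection to the same contents. So they agree on every register that
both handle, and \emph{all markers of a cluster have the same
message}. A new content is computed from old contents within distance
$2L$, so the conditions required before stage $t+1$ will hold. There
are two cases.

\smallskip\noindent\emph{Case 1: $\sim_f$ has no model.}
The marker takes $\beta'_p=\lambda$ for all $p$, and occupies no slot.

\smallskip\noindent\emph{Case 2: $\sim_f$ has a model.}
If $x\sim_fx'$ in $X$, then $xy_i\sim_fx'y_i$ by
Lemma~\ref{lem:model}. So $\pi$ has the same offset $u\in B_c$ at
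$fxy_i$ and at $fx'y_i$, and $xy_iu\sim_fx'y_iu$. Thus the type of
$s(f,x,i)$ depends only on $i$ and the class of $x$. Conversely, by
the same lemma, this type and the offset $u$ determine $i$ and the
class.

Call a good index $j$ \emph{available} if the slots are free for at
least half of the $k\mu_j$ pairs formed by a class in $X_j$ and an
index $i$. If no index is available, $f$ is \emph{idle}: it changes
nothing and its message is empty. Otherwise let $j$ be the least
available index. Let $\mathcal T$ be the set of types of the free
slots $s(f,x,i)$ with $x\in X_j$, and put $q=\#\mathcal T$. By the
previous paragraph,
\begin{equation}\label{eq:q}
  q\ge\frac{k\mu_j}{2N}=50a\mu_j.
\end{equation}
The \emph{credit} of a root $v$ handled by $f$ is
\[\frac{3a}{k\#X}\,\#\{(g,x,i):g\in T_v\cap V,\ x\in X,\
  s(g,x,i)\text{ has type in }\mathcal T\}.\]
It is determined by the fine type of $f$ and the offset of $v$, since
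all these slots lie over $fB_L$. Let $v_p$ be a root of largest credit
$\Delta_p$ in the $p$-th group, and put
$\beta'_p=\max(\lambda,\beta_p-\Delta_p)$.

We claim that $\nu\le q/2$. To a triple $(g,x,i)$ counted in the
credit of some $v_p$, associate $x$, the offset of $\pi$ at $gxy_i$,
and the type of $s(g,x,i)$. Suppose that $(g,x,i)$ and $(g',x,i)$ have
the same image. Then $\psi$ has the same $(r_t-\ell)$-view at $g$ and
$g'$, so their roots have the same offset and the same coarse type.
The $v_p$ have distinct coarse types, so the roots coincide and
$g=g'$. The map is thus injective, and
\[\sum_p\Delta_p\le\frac{3a}{k\#X}\cdot\#X\cdot Nq=\frac{3q}{100}.\]
As $q\ge50$, we get $\nu\le3q/100+2\le q/2$.

A Hamming ball of radius $q/10$ in $\{0,1\}^q$ has at most $2^{q/2}$
elements, because the binary entropy of $1/10$ is less than $1/2$. So
we may fix, greedily, an encoding $\{0,1\}^\nu\to\{0,1\}^{\mathcal T}$
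whose codewords differ pairwise in more than $q/10$ places. The marker
encodes its message. In each free slot $s(f,x,i)$ with $x\in X_j$, it
writes the letter indexed by the type of that slot. Two markers that
write in the same slot are within distance $2\ell$, so they write the
same bit. This completes stage $t$.

\begin{lem}\label{lem:empty}
  After stage $J$, all registers have size $\lambda$.
\end{lem}
\begin{proof}
  Let $v$ be a root. Every $g\in T_v\cap V$ is a marker of some stage,
  and handles $v$. If one of them falls under Case~1, we are done.

  Otherwise, consider such a $g$ at the end of its stage. For every
  good $j$, at least half of the $k\mu_j$ pairs correspond to occupied
  slots: either $j$ was not available, or $X_j$ is contained in the
  set that $g$ used. A class with $n$ elements lies in
  $X_1,\dots,X_n$ and in no other $X_j$. By Lemma~\ref{lem:model}, the
  number of pairs $(x,i)$ with $s(g,x,i)$ occupied is therefore at
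  least
  \[\sum_{j\text{ good}}k\mu_j/2\ge\tfrac38k\#X.\]
  If $s(g,x,i)$ was occupied by a marker $f$, then $d(f,g)\le2\ell$.
  So $f$ handled $v$, and $(g,x,i)$ was counted in the credit of $v$
  at that stage. The credits of $v$ over all stages thus add up to at
  least $\frac98a\#(T_v\cap V)$. At each stage the size drops by at
  least the credit or reaches $\lambda$, and the lemma follows.
\end{proof}

\subsection{The automaton}
Lemma~\ref{lem:cluster} says nothing about clusters that contain a
ray. We save their messages separately, by spreading them along the
rays.

Give each root $v$ two more registers. The \emph{outgoing} one has
size $\lambda+\sigma n_v$, where $n_v$ is the number of rays, of all
stages, that start in $T_v$. Its content encodes the messages of their
seeds. The \emph{incoming} one has size $\lambda$ and content $1$.

For each $b\in B_{2\ell R+2\rho}$ in turn, do the following
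simultaneously for all pairs of roots $v,vb$. Let $p$ be the number of
points of $T_{vb}$ that are non-initial points of rays starting in
$T_v$. If $p>0$, decrease the outgoing size at $v$ by $p\sigma/R$,
increase the incoming size at $vb$ by $p\sigma/R+2^{2-\lambda}$, and
recode the two contents by~\eqref{eq:register} with $\nu=0$. For fixed
$b$, each register is involved at most once.

At the end, all outgoing registers have size $\lambda$. The rays are
disjoint, so the incoming register at $v$ has size at most
\[\lambda+\#T_v\,(\sigma/R+2^{2-\lambda})\le\lambda+\frac{\#T_v}{2N}
  \le\lambda+\tfrac12\#(T_v\cap\Omega_2).\]
Recall that $\#(T_v\cap\Omega_2)\ge6\lambda$. By
Lemma~\ref{lem:empty}, the three registers at $v$ have total size at
most $\#(T_v\cap\Omega_2)$. Define $\Theta(\phi)\in\{0,1\}^G$ to be
\begin{itemize}
\item $1$ on $H$;
\item $\psi$ on $\Omega_1$;
\item on each $T_v\cap\Omega_2$, the final contents of the three
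  registers at $v$, under an injective encoding that depends only on
  their sizes and on $\#(T_v\cap\Omega_2)$;
\item at each $z\in\Omega_3$, the sum modulo $2$ of the bits in the
  occupied slots $(z,i)$;
\item $0$ elsewhere.
\end{itemize}
The construction has a bounded number of steps, each of them local in
$\phi$. So $\Theta$ is the evolution of a cellular automaton from $A$
to $\{0,1\}$.

\subsection{$\Theta$ is not surjective}
The set $H$ is the union of the balls of radius $1$ on which
$\Theta(\phi)$ is identically $1$. Indeed, such a ball consists of
points of finite even level, so its level is constant. Its centre then
has no neighbour of lower level, so the ball lies in $H$. The other
inclusion is Lemma~\ref{lem:frame}(1).

By Lemma~\ref{lem:frame}(2) we have $H\ne G$. Hence the constant
configuration $1$ is not in the image of $\Theta$.

\subsection{$\Theta$ is pre-injective}
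Let $\phi,\phi'$ agree outside a finite set, with
$\Theta(\phi)=\Theta(\phi')$. As we just saw, they have the same $H$,
and hence the same skeleton. So they have the same tiles, markers,
clusters, rays, register sizes and occupied slots, and they use the
same encodings. From $\Omega_2$ we see that all final contents agree.
Undoing the transfers between outgoing and incoming registers, we find
that every cluster containing a ray has the same message for $\phi$
and $\phi'$.

Let $\mathcal C$ be the set of clusters whose messages differ.
Messages are local in the configuration, so $\mathcal C$ is a finite
set of finite clusters. By Lemma~\ref{lem:cluster}, each
$C\in\mathcal C$ is a model of its relation. Its markers therefore
fall under Case~2, and they are not idle. Let $j$ be the good index
they use, and put $E_C=CX_j$. Then $\#E_C=\mu_j\#C$ and
$\kappa(E_C)\le4\#E_C$.

Call a slot \emph{changed} if it holds different bits for $\phi$ and
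$\phi'$, and let $M$ be the number of changed slots. For each type in
its set $\mathcal T$, the cluster $C$ occupies a set $Cb\times\{i\}$
of $\#C$ slots of that type. By~\eqref{eq:q}, it occupies at least
$\#C\cdot q/10\ge5\#E_C$ changed slots. Distinct clusters occupy
disjoint sets of slots. This is clear for different stages. If $f,f'$
are markers of the same stage and $fb=f'b'$ with $b,b'\in B_\ell$,
then they have the same fine type; so $b\sim_fb'$, and a move leads
from $f$ to $f'$. Hence
\[M\ge5\sum_{C\in\mathcal C}\#E_C.\]

On the other hand, put $E=\bigcup_{C\in\mathcal C}E_C$. Every changed
slot has the form $(\pi(zy_i),i)$ with $z\in E$. Since $\Theta(\phi)$
and $\Theta(\phi')$ agree at $\pi(zy_i)$, there is a second changed
slot over that point. This gives $z'\in E$ and $i'\ne i$ with
$\pi(z'y_{i'})=\pi(zy_i)$, so $d(zy_i,z'y_{i'})\le2c$. Distinct changed
slots give distinct quadruples $(z,z',i,i')$. By parts (1) and (2) of
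Lemma~\ref{lem:kappa},
\[M\le\kappa(E)\le\sum_{C\in\mathcal C}\kappa(E_C)
  \le4\sum_{C\in\mathcal C}\#E_C.\]

The two estimates force $\mathcal C=\emptyset$, so all messages agree.
The maps~\eqref{eq:register} are injective, so the contents before a
stage are determined by the contents after it and the messages of its
markers. Going back from stage $J$ to stage $1$, we see that the
initial contents agree. Thus $\phi=\phi'$ on $V$, and $\phi=\phi'$ by
Lemma~\ref{lem:frame}(3). This proves Theorem~\ref{thm:compress}.

\section{Remarks}
\subsection{Unequal alphabets}
Fix finite sets with $\#A>\#Q\ge2$. A group is non-amenable if and
only if it carries a pre-injective automaton from $A$ to $Q$. One
direction is Theorem~\ref{thm:compress}. For the other, regard $Q$ as
a proper subset of $A$ and apply~\cite{cms}.

\subsection{Linear automata}
Theorem~\ref{thm:main} would be false if only linear automata were
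allowed. A linear automaton with state set $\mathbb F_2$ is given by
an element of $\mathbb F_2G$. It has MEP exactly when this element is
a zero divisor on one side, and GOE exactly when it is a zero divisor
on the other~\cite{bartholdi:duality}. On a free group, both
conditions hold only for the zero element.

A linear version of Theorem~\ref{thm:compress}, with
$A=\mathbb F_2^2$, would say that $\mathbb F_2G$ contains a free
submodule of rank two whenever $G$ is non-amenable. This is the case
of the field $\mathbb F_2$ in the conjecture on common multiples
attributed to Guba. Kielak proved it for group rings without zero
divisors~\cite[Appendix]{bartholdi:myhill}. Our automaton is not
linear, and does not decide the general case.

\subsection{Neighbourhoods}
The set $X$ of Lemma~\ref{lem:kappa} comes from approximating a
supremum. The proof therefore gives no bound on the neighbourhood of
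the automaton in terms of the spectral radius of $G$.

\end{document}
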